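\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\title{\textbf{Lower tail of the sojourn time in an interval\\
for the multiparameter Brownian sheet}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\step}[1]{\par\medskip\noindent$\bullet$ \textbf{Step #1.}}

\begin{document}
\maketitle

\begin{abstract}
Let $T(I)$ be the measure of the set of times in $[0,1]^d$ at which the
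$d$-parameter Brownian sheet lies in an interval $I$. For every $d\ge 2$ and
every interval, we find the behaviour of $\log\PP\{T(I)\le\eps\}$ as
$\eps\to0$. We obtain the first two terms, of orders $\log^d(1/\eps)$ and
$\log^{d-1}(1/\eps)\log\log(1/\eps)$, when $0$ is an endpoint of $I$. When $0$
is an interior point, the leading order is $\eps^{-1}\log^{2d-2}(1/\eps)$ and
we give the first two terms with explicit constants. For $d=2$, this closes the
gaps in the bounds of Khoshnevisan and Pemantle.
\end{abstract}

\begin{small}
\noindent\textbf{Keywords:} Brownian sheet, sojourn time, arcsine law,
persistence, chessboard estimate, capacity.

\noindent\textbf{AMS Subject Classification:} Primary 60G60; Secondary 60G15, 60F10.
\end{small}

\section{Introduction}

Let $d\ge2$ be an integer and let $W=(W(t))_{t\in\RR_+^d}$ be the Brownian
sheet, that is, the continuous centered Gaussian field with covariance
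$$
\EE[W(t)W(t')]=\prod_{i=1}^d (t_i\wedge t_i').
$$
Its sojourn time in an interval $I\subset\RR$ is
$$
T(I)=\int_{[0,1]^d}\ind_I(W(t))\,\mathrm{d}t .
$$
With one parameter, $T((0,\infty))$ follows L\'evy's arcsine law, so that
$\PP\{T((0,\infty))\le\eps\}\sim\frac2\pi\sqrt\eps$. Pyke asked whether a law
of this kind holds with two parameters (see \cite{kp}, and \cite{pyke} for a
discrete version of the question). Khoshnevisan and Pemantle
\cite[Theorem 1.1]{kp} showed that the lower tail is much thinner: for $d=2$,
there is $c_0\in(0,1)$ such that
\begin{equation}
\exp\Bigl(-\frac1{c_0}\log^2\frac1\eps\Bigr)\le\PP\{T((0,\infty))<\eps\}
\le\exp\Bigl(-c_0\log^2\frac1\eps\Bigr),\qquad 0<\eps<\tfrac18 .
\label{KP}
\end{equation}
This does not tell whether the logarithm of the probability, divided by
$\log^2(1/\eps)$, has a limit. They also examined the interval $(-1,1)$. As we
recall their bounds, which are not used below, they only place
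$-\log\PP\{T((-1,1))<\eps\}$ between roughly $\eps^{-1/2}$ and
$\eps^{-1}\log^3(1/\eps)$. We know of no later improvement in either case.

More is known about the probability that the sheet stays below a barrier at
\emph{all} times. It was studied by Cs\'aki, Khoshnevisan and Shi \cite{cks},
its logarithmic order was found by Li and Shao \cite{ls}, and the existence of
the exponent is due to Molchan \cite{mol1,mol2}. The exponent is expressed
through the persistence constant $\kappa_d\in(0,\infty)$ of the
Ornstein--Uhlenbeck sheet, defined in (\ref{kappa}) below.

Here we determine the lower tail of $T(I)$ for any $d\ge2$ and any interval. Put
$$
\ell=\ell(\eps)=\log\frac1\eps+(d-1)\log\log\frac1\eps .
$$
For an interval $I\ne\RR$ of positive length, we prove that, as $\eps\to0$,
$$
\log\PP\{T(I)\le\eps\}=
\begin{cases}
\displaystyle-\frac{\kappa_d}{d!}\,\ell^d+O(\ell^{d-1})
&\text{if $0$ is an endpoint of $I$},\\[2ex]
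\displaystyle-\frac{a^2}{2\,(2d-2)!}\;\frac{\ell^{2d-2}+O(\ell^{2d-3})}{\eps}
&\text{if $a=\operatorname{dist}(0,\RR\setminus I)>0$}.
\end{cases}
$$
There is no other case to study: if $0$ is outside the closure of $I$, then
$\PP\{T(I)=0\}>0$, because small balls have positive probability. Our results
concern the tail only. We give no closed form for the law of $T(I)$ or for
$\kappa_d$.

Here is the plan of the paper.
\begin{itemize}
\item Section~\ref{sec-settings} introduces the Ornstein--Uhlenbeck sheet and
lists the known Gaussian inequalities that we need.
\item In Section~\ref{sec-Z}, we bound the Laplace transform of a weighted
sojourn time. We use a chessboard estimate, an idea coming from constructive
field theory \cite{grs,fs}, and the Gaussian form of the Brascamp--Lieb
inequality \cite{cdp}. Together they produce errors of boundary order only,
which makes the iterated logarithm visible.
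\item Sections~\ref{sec-end} and~\ref{sec-int} contain the main results,
Theorems~\ref{th-end} and~\ref{th-int}. The second one rests on an
asymptotically sharp inequality between volume and capacity,
Proposition~\ref{prop-cap}. We then write out the cases $d=2$ and $d=3$.
\item Two auxiliary lemmas are proved in the appendix (Section~\ref{sec-app}).
\end{itemize}

\section{Settings}\label{sec-settings}

The positive constants $c,C$, and those implied by $O(\cdot)$, depend only on
$d$ and $I$. They may change from line to line. Lebesgue measure is denoted by
$|\cdot|$, and $\NN=\{0,1,2,\dots\}$.

\subsection{Logarithmic coordinates}

For $x\in\RR^d$, set $s(x)=x_1+\dots+x_d$. The Ornstein--Uhlenbeck sheet
$$
U(x)=e^{s(x)/2}\,W(e^{-x_1},\dots,e^{-x_d})
$$
is stationary, with covariance $K(x,x')=e^{-|x-x'|_1/2}$. We have
\begin{equation}
T(I)=\int_{\RR_+^d}e^{-s(x)}\,\ind_I\bigl(e^{-s(x)/2}U(x)\bigr)\,\mathrm{d}x .
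\label{T}
\end{equation}
For $M>0$, put $\Delta_M=\{x\in\RR_+^d:s(x)\le M\}$ and $V_M=M^{d-1}/(d-1)!$.
As $M\to\infty$,
\begin{equation}
v(M):=\int_{\RR_+^d\setminus\Delta_M}e^{-s(x)}\,\mathrm{d}x
=\int_M^\infty V_w\,e^{-w}\,\mathrm{d}w=V_M\,e^{-M}\bigl(1+O(1/M)\bigr).
\label{v}
\end{equation}
By taking logarithms, we see that, when $\eps\to0$ and $M\to\infty$,
\begin{equation}
c\,\eps\le V_M\,e^{-M}\le C\eps\quad\Longrightarrow\quad M=\ell+O(1).
\label{Mell}
\end{equation}

The Fourier transform of $e^{-|u|/2}$ is $(\xi^2+1/4)^{-1}$. Hence the
Cameron--Martin space $\HH$ of $U$, which is the Hilbert space with reproducing
kernel $K$, consists of the functions $h$ such that
$$
\|h\|^2=\int_{\RR^d}\mathcal{E}[h](x)\,\mathrm{d}x<\infty,\qquad\text{where}\quad
\mathcal{E}[h]=\sum_{J\subset\{1,\dots,d\}}4^{\#J-d}\,(\partial_Jh)^2 .
$$
Here $\partial_J=\prod_{i\in J}\partial/\partial x_i$ is taken in the weak sense.

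For $z\in\ZZ^d$, put $Q_z=z+[0,1]^d$. A \emph{cubical set} $D$ is a nonempty
finite union of such cubes, and we write $D^+=D+[-1,1]^d$. Let $\chi_D$ be the
convolution of the indicator of $D+[-\frac12,\frac12]^d$ with a fixed smooth
probability density supported in $(-\frac12,\frac12)^d$. Then $\chi_D=1$ on $D$,
$\chi_D=0$ outside $D^+$, and $|\partial_J\chi_D|\le C$ for all $J$. By
Leibniz's rule,
\begin{equation}
\|\chi_D\|^2\le C|D^+|,\qquad
\mathcal{E}[\chi_Dh]\le\bigl(\ind_D+C_0\ind_{D^+\setminus D}\bigr)\,\mathcal{E}[h]
\quad\text{a.e.},
\label{cutoff}
\end{equation}
where $C_0$ depends only on $d$. We set
$$
p(D)=|D|+C_0\,|D^+\setminus D| .
$$

\subsection{Some Gaussian inequalities}

Let $\Pi(A)=\PP\{U\le0\text{ on }A\}$. The first four facts below are classical;
see \cite{borell,lif}.
\begin{itemize}
\item[(G1)] (Fernique) If $N$ is the supremum norm or the $\frac13$-H\"older
seminorm of $U$ on $[0,2]^d$, then $\PP\{N\ge u\}\le Ce^{-cu^2}$ for $u\ge0$.

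\item[(G2)] (Slepian) Since $K\ge0$, we have $\Pi(A\cup A')\ge\Pi(A)\,\Pi(A')$.

\item[(G3)] Let $h\in\HH$, $q>1$, and let $B$ be a Borel set of continuous
functions. The Cameron--Martin formula and H\"older's inequality give
$$
\PP\{U-h\in B\}\le\PP\{U\in B\}^{1/q}\exp\Bigl(\frac{\|h\|^2}{2(q-1)}\Bigr).
$$
If $B=-B$, we also have $\PP\{U-h\in B\}\ge e^{-\|h\|^2/2}\,\PP\{U\in B\}$.

\item[(G4)] (Borell) For $\varphi\in L^2([0,1]^d)$, put
$f_\varphi(t)=\int_{[0,t_1]\times\dots\times[0,t_d]}\varphi$. If
$B\subset C([0,1]^d)$ is closed and $\PP\{W\in B\}\ge\frac12$, then, for $r>0$,
$$
\PP\bigl\{W\notin B+\{f_\varphi:\|\varphi\|_2\le r\}\bigr\}\le e^{-r^2/2}.
$$

\item[(G5)] (Chen, Dafnis and Paouris \cite[Theorem 1(i)]{cdp}) Let
$X_1,\dots,X_n$ be jointly Gaussian centered finite-dimensional vectors. Suppose
that
$\operatorname{Var}\bigl(\sum_j\langle\alpha_j,X_j\rangle\bigr)
\le p\sum_j\operatorname{Var}\langle\alpha_j,X_j\rangle$
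for all vectors $\alpha_j$. Then, for nonnegative measurable functions $f_j$,
$$
\EE\prod_jf_j(X_j)\le\prod_j\bigl(\EE f_j(X_j)^p\bigr)^{1/p}.
$$
\end{itemize}

\subsection{The persistence constant}

By continuity, $\Pi([0,R]^d)>0$ for small $R$. By (G2),
$\Pi([0,R']^d)\ge\Pi([0,R]^d)^{\lceil R'/R\rceil^d}$ for all $R,R'>0$.
Consequently, as is known \cite{mol2}, the limit
\begin{equation}
\kappa_d=\lim_{R\to\infty}\frac{-\log\Pi([0,R]^d)}{R^d}
\label{kappa}
\end{equation}
exists, is finite, and satisfies
\begin{equation}
\Pi([0,R]^d)\le e^{-\kappa_dR^d}\qquad\text{for all }R>0 .
\label{Pi-up}
\end{equation}
We need an inequality in the other direction, with an error of boundary order.

\begin{prop}\label{prop-Pi}
For every cubical set $D$, we have $\Pi(D)\ge e^{-\kappa_d\,p(D)}$.
\end{prop}

\begin{proof}
The sets $D+z$, $z\in\{1,\dots,n\}^d$, lie in a cube of side $n+r$, where $r$
depends only on $D$. Lemma~\ref{lem-BL} in the appendix, applied to the
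indicator of $\{U\le0\text{ on }D\}$, gives
$$
\Pi([0,n+r]^d)\le\Pi(D)^{n^d/p(D)}.
$$
Take logarithms, divide by $n^d$ and let $n\to\infty$.
\end{proof}

\begin{rem}
Since $\Pi([0,1]^d)\le\frac12$, the proposition shows that $\kappa_d>0$. With
(\ref{Pi-up}), it also shows that the quotient in (\ref{kappa}) equals
$\kappa_d+O(1/R)$ for integer $R$.
\end{rem}

\section{Estimation of $Z[\beta]$}\label{sec-Z}

For a cubical set $D$, let $m(D)=|\{x\in D:U(x)>0\}|$. For a finitely supported
family $\beta=(\beta_z)_{z\in\ZZ^d}$ of nonnegative numbers, define
$$
Z[\beta]=\EE\exp\Bigl(-\sum_z\beta_z\,m(Q_z)\Bigr).
$$
For a constant weight $b\ge0$, put
$$
\kappa_d(b)=\liminf\frac{-\log\EE\,e^{-b\,m(B)}}{|B|}\ \ge0,
$$
where $B=[0,n_1]\times\dots\times[0,n_d]$ has integer sides and
$\min_in_i\to\infty$.

\subsection{Reducing to constant weights}

The next proposition is the analogue for $U$ of the chessboard estimates of
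\cite{grs,fs}.

\begin{prop}\label{prop-chess}
We have $Z[\beta]\le\exp\bigl(-\sum_z\kappa_d(\beta_z)\bigr)$.
\end{prop}

\begin{proof}
\step1 Write $x=(r,y)\in\RR\times\RR^{d-1}$ and $\eta_r=U(r,\cdot)$. For
$u\ge0$, the field $\eta_{r+u}-e^{-u/2}\eta_r$ is uncorrelated with
$(\eta_{r'})_{r'\le r}$, hence independent of it. So $(\eta_r)_{r\in\RR}$ is a
stationary Markov process in $C(\RR^{d-1})$. Let $\mu$ be the law of $\eta_0$.
For a finitely supported $\gamma:\ZZ^{d-1}\to[0,\infty)$, define an operator on
$L^2(\mu)$ by
$$
\TT_\gamma f(\eta_0)=\EE\Bigl[\exp\Bigl(-\sum_y\gamma_y\,m(Q_{(0,y)})\Bigr)
f(\eta_1)\Bigm|\eta_0\Bigr].
$$
It is a contraction and it preserves positivity. It is self-adjoint, because the
reflection $r\mapsto1-r$ preserves both the law of $U$ and each cube $Q_{(0,y)}$.

By the spectral theorem,
$\varrho=\lim_n\langle1,\TT_\gamma^{2n}1\rangle^{1/2n}$ exists. For bounded $f$,
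positivity gives
$$
\langle f,\TT_\gamma^{2n}f\rangle\le\|f\|_\infty^2\,\langle1,\TT_\gamma^{2n}1\rangle,
$$
so the spectral measure of $f$ is carried by $[-\varrho,\varrho]$. Bounded
functions are dense, and therefore $\|\TT_\gamma\|\le\varrho$.

\step2 Suppose that $\beta_{(k,y)}=0$ unless $k_0\le k\le k_1$. By the Markov
property,
$$
Z[\beta]=\bigl\langle1,\TT_{\beta_{(k_0,\cdot)}}\cdots\TT_{\beta_{(k_1,\cdot)}}1\bigr\rangle
\le\prod_{k=k_0}^{k_1}\bigl\|\TT_{\beta_{(k,\cdot)}}\bigr\|,
\qquad
\langle1,\TT_\gamma^{2n}1\rangle=Z\bigl[\ind_{\{0,\dots,2n-1\}}\otimes\gamma\bigr].
$$
With Step 1, this gives
$$
\log Z[\beta]\le\sum_k\lim_{n\to\infty}\frac1{2n}
\log Z\bigl[\ind_{\{0,\dots,2n-1\}}\otimes\beta_{(k,\cdot)}\bigr].
$$
The same inequality holds in every coordinate direction. We apply it in the
second direction to each $Z[\,\cdot\,]$ on the right, then in the third
direction, and so on. All sums are finite, so we arrive at
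$$
\log Z[\beta]\le\sum_z\limsup_{n_1\to\infty}\cdots\limsup_{n_d\to\infty}
\frac{\log\EE\,e^{-\beta_zm(B)}}{|B|},\qquad B=\prod_{i=1}^d[0,2n_i].
$$
Each iterated upper limit is at most $-\kappa_d(\beta_z)$.
\end{proof}

\subsection{Letting the weight grow}

\begin{prop}\label{prop-soft}
Let $\delta=1/[(3d+1)(d+1)]$. For all $b\ge1$, we have
$\kappa_d(b)\ge\kappa_d-Cb^{-\delta}$.
\end{prop}

\begin{proof}
Put $R=\lfloor b^\delta\rfloor\ge1$ and $D=[0,R]^d$.

\step1 We first move the barrier by a Cameron--Martin shift, a standard device
in persistence problems (see, e.g., \cite{ad}). Apply (G3) with $h=\chi_D/R$ and
$q=1+1/R$. By (\ref{cutoff}), $\|h\|^2\le CR^{d-2}$. Using (\ref{Pi-up}) and
$1/q\ge1-1/R$, we get
\begin{equation}
\PP\{U\le1/R\text{ on }D\}\le\exp\bigl(-\kappa_dR^d+CR^{d-1}\bigr).
\label{shift}
\end{equation}

\step2 Let $\omega$ be the supremum of $|U(x)-U(x')|/|x-x'|_\infty^{1/3}$ over
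the points $x,x'\in D$ with $0<|x-x'|_\infty\le1$. By (G1) and stationarity,
$\PP\{\omega>R^d\}\le CR^de^{-cR^{2d}}$.

Suppose that $\omega\le R^d$ and that $U(x)>1/R$ at some $x\in D$. Then
$U(x')>0$ for every $x'\in D$ with $|x-x'|_\infty\le R^{-3(d+1)}$. Hence
$m(D)\ge R^{-3d(d+1)}$ and, by the choice of $R$, $b\,m(D)\ge R^{d+1}$. With
(\ref{shift}), it follows that
\begin{align}
\EE\,e^{-b\,m(D)}&\le\PP\{U\le1/R\text{ on }D\}+CR^de^{-cR^{2d}}+e^{-R^{d+1}}
\nonumber\\
&\le\exp\bigl(-\kappa_dR^d+CR^{d-1}\bigr).
\label{block}
\end{align}

\step3 Let $B$ be a large box with integer sides, and put
$\Lambda=\{z\in\ZZ^d:D+z\subset B\}$. Almost every point of $B$ belongs to at
most $R^d\le p(D)$ of the sets $D+z$. Thus, by Lemma~\ref{lem-BL},
$$
\EE\,e^{-b\,m(B)}\le\EE\prod_{z\in\Lambda}e^{-b\,m(D+z)/p(D)}
\le\bigl(\EE\,e^{-b\,m(D)}\bigr)^{\#\Lambda/p(D)}.
$$
When all sides of $B$ tend to infinity, $\#\Lambda/|B|\to1$. Since
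$R^d\le p(D)\le R^d+CR^{d-1}$, inequality (\ref{block}) yields
$\kappa_d(b)\ge\kappa_d-C/R$. Finally, $R\ge b^\delta/2$.
\end{proof}

\section{The case where $0$ is an endpoint of $I$}\label{sec-end}

\begin{teo}\label{th-end}
Let $I$ be an interval of positive length, bounded or not, having $0$ as an
endpoint. As $\eps\to0$,
$$
\log\PP\{T(I)\le\eps\}=-\frac{\kappa_d}{d!}\,\ell^d+O(\ell^{d-1}).
$$
\end{teo}

\begin{proof}
The sojourn time in a single point vanishes almost surely, and $-W$ has the same
law as $W$. So we may assume that $(0,a)\subset I\subset(0,\infty)$ for some
finite $a>0$. Recall that
\begin{equation}
\#\{z\in\NN^d:s(z)\le n\}=\binom{n+d}{d}=\frac{n^d}{d!}+O(n^{d-1}).
\label{count}
\end{equation}

\step{1: lower bound} Let $n=\lceil\ell\rceil+1$. By (\ref{v}),
$v(\ell+1)\sim\eps/(e\,(d-1)!)$, so $v(n)\le\eps$ for small $\eps$. Let $D$ be
the union of the cubes $Q_z$ with $z\in\NN^d$ and $s(z)\le n$. It contains
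$\Delta_n$. By (\ref{T}), if $U\le0$ on $D$, then $T(I)\le v(n)\le\eps$.

The cubes $Q_z$ which make up $D^+$ satisfy $\min_iz_i\ge-1$ and $s(z)\le n+d$.
By (\ref{count}), both $|D|$ and $|D^+|$ equal $\ell^d/d!+O(\ell^{d-1})$, and
then so does $p(D)$. The lower bound follows from Proposition~\ref{prop-Pi}.

\step{2: upper bound} Define
$$
\Gamma=\{z\in\NN^d:(d+1)\log\ell\le s(z)\le\ell\},\qquad
\beta_z=e^{\ell-s(z)}\,\ind_\Gamma(z).
$$
Since $d\ge2$, we have $(\log\ell)^d=O(\ell^{d-1})$. Moreover, $s$ takes each
value $O(\ell^{d-1})$ times on $\Gamma$. By (\ref{count}) and summation of a
geometric series,
$$
\#\Gamma=\frac{\ell^d}{d!}+O(\ell^{d-1}),\qquad
\sum_{z\in\Gamma}\beta_z^{-\delta}=O(\ell^{d-1}).
$$
Propositions~\ref{prop-chess} and~\ref{prop-soft} therefore give
\begin{equation}
Z[\beta]\le\exp\Bigl(-\frac{\kappa_d}{d!}\,\ell^d+C\ell^{d-1}\Bigr).
\label{Zbeta}
\end{equation}

Let $F$ be the event that $|U|<a\,\ell^{(d+1)/2}$ on all the cubes $Q_z$,
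$z\in\Gamma$. By (G1), $\PP(F^c)\le C\ell^de^{-c\ell^{d+1}}$. On $F$, we have
$e^{-s(x)/2}U(x)<a$ throughout these cubes, so (\ref{T}) gives
$$
T(I)\ge\sum_{z\in\Gamma}e^{-s(z)-d}\,m(Q_z)=e^{-\ell-d}\sum_z\beta_z\,m(Q_z).
$$
As $e^\ell\eps=\log^{d-1}(1/\eps)\le\ell^{d-1}$, Markov's inequality yields
$$
\PP\{T(I)\le\eps\}\le\PP(F^c)+\exp\bigl(e^d\ell^{d-1}\bigr)\,Z[\beta].
$$
We conclude by (\ref{Zbeta}).
\end{proof}

\begin{rem}
With one parameter, $\Pi([0,R])=\frac1\pi\arcsin e^{-R/2}$, so
$\kappa_1=\frac12$. The formula of Theorem~\ref{th-end} then reads
$\log\PP\{T((0,\infty))\le\eps\}=\frac12\log\eps+O(1)$, in agreement with the
arcsine law.
\end{rem}

\section{The case where $0$ is an interior point of $I$}\label{sec-int}

Here the sheet must leave $I$ very near the coordinate hyperplanes, where its
variance is small. The cost of this is governed by a deterministic problem,
which we study first. Throughout this section,
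$$
\lambda=\binom{2d-2}{d-1},\qquad\text{so that}\qquad
\frac{V_M^2}{\lambda}=\frac{M^{2d-2}}{(2d-2)!}.
$$

\subsection{Comparing volume and capacity}

Let $\Omega_M=\{t\in[0,1]^d:t_1\cdots t_d\le e^{-M}\}$, and recall the notation
$f_\varphi$ from (G4).

\begin{prop}\label{prop-cap}
Let $a,M>0$ and $\eps=\frac12V_Me^{-M}$. If $\varphi\in L^2([0,1]^d)$ satisfies
$|\{t\in\Omega_M:|f_\varphi(t)|<a\}|\le\eps$, then
$$
\|\varphi\|_2^2\ge\frac{a^2V_M^2}{\lambda\,\eps}.
$$
\end{prop}

\begin{proof}
\step1 Equip the hyperplane $Y=\{y\in\RR^d:s(y)=0\}$ with the measure
$\mathrm{d}y=\mathrm{d}y_1\cdots\mathrm{d}y_{d-1}$. We describe the rays issued
from the origin by
$$
t(y,w)=\bigl(e^{-y_1-w/d},\dots,e^{-y_d-w/d}\bigr),\qquad y\in Y,\ w\in\RR .
$$
Then $t_1\cdots t_d=e^{-w}$ and $\mathrm{d}t=e^{-w}\,\mathrm{d}y\,\mathrm{d}w$.
The simplex $Y_M=\{y\in Y:\min_iy_i\ge-M/d\}$ has measure $V_M$, and
$t(y,w)\in\Omega_M$ whenever $y\in Y_M$ and $w\ge M$.

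Let $G$ be the set of those $y\in Y_M$ such that $|f_\varphi(t(y,w))|\ge a$ for
some $w\ge M$. The function $f_\varphi$ is continuous and
$|f_\varphi(t(y,w))|\le\|\varphi\|_2\,e^{-w/2}$. Hence $G$ is compact, there is
a largest such $w$ for each $y\in G$, and this number $w(y)$ is upper
semicontinuous in $y$. Write the measure of $G$ as $(1-\alpha)V_M$. The
assumption gives
$$
\int_Ge^{-w(y)}\,\mathrm{d}y+\alpha V_Me^{-M}\le\eps .
$$
Thus $\alpha\le\frac12$ and
\begin{equation}
\int_Ge^{-w(y)}\,\mathrm{d}y\le(1-2\alpha)\,\eps\le(1-\alpha)^2\eps .
\label{area}
\end{equation}

\step2 Put $\tau(y)=t(y,w(y))$ for $y\in G$. We integrate the inequality
$a\le|f_\varphi(\tau(y))|\le f_{|\varphi|}(\tau(y))$ over $G$. Fubini's theorem
and the Cauchy--Schwarz inequality give
\begin{equation}
a^2(1-\alpha)^2V_M^2\le\|\varphi\|_2^2\;\mathcal{I},\qquad
\mathcal{I}=\int_G\int_G\prod_{i=1}^d\bigl(\tau_i(y)\wedge\tau_i(y')\bigr)
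\,\mathrm{d}y\,\mathrm{d}y' .
\label{CS}
\end{equation}

\step3 For $u\in Y$, let $\theta(u)=\#\{i:u_i>0\}/d$. For almost every $u$, no
coordinate vanishes, and then $\theta(u)+\theta(-u)=1$. We bound the $i$th
factor in $\mathcal{I}$ by $\tau_i(y)$ if $y_i>y_i'$, and by $\tau_i(y')$
otherwise. Since $s(y)=s(y')=0$, we have
$\sum_i(y_i\vee y_i')=\frac12|y-y'|_1$. So, with $u=y-y'$, for almost every pair
$(y,y')$,
\begin{align*}
\prod_{i=1}^d\bigl(\tau_i(y)\wedge\tau_i(y')\bigr)
&\le e^{-|u|_1/2}\,e^{-\theta(u)w(y)-\theta(-u)w(y')}\\
&\le e^{-|u|_1/2}\bigl(\theta(u)\,e^{-w(y)}+\theta(-u)\,e^{-w(y')}\bigr),
\end{align*}
by convexity of the exponential. The two terms have the same integral over
$G\times G$. By the symmetry $u\mapsto-u$ and Lemma~\ref{lem-k},
$$
2\int_Y\theta(u)\,e^{-|u|_1/2}\,\mathrm{d}u=\int_Ye^{-|u|_1/2}\,\mathrm{d}u=\lambda .
$$
Therefore $\mathcal{I}\le\lambda\int_Ge^{-w(y)}\,\mathrm{d}y$. Together with
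(\ref{area}) and (\ref{CS}), this proves the proposition.
\end{proof}

\subsection{Evaluating the tail}

\begin{teo}\label{th-int}
Let $I$ be an interval with $a=\operatorname{dist}(0,\RR\setminus I)\in(0,\infty)$.
As $\eps\to0$,
$$
\log\PP\{T(I)\le\eps\}=-\frac{a^2}{2\,(2d-2)!}\;
\frac{\ell^{2d-2}+O(\ell^{2d-3})}{\eps}.
$$
\end{teo}

\begin{proof}
By symmetry, we may assume that $(-a,a)\subset I\subset(-\infty,a]$.

\step{1: upper bound} For small $\eps$, let $M>d$ solve $V_Me^{-M}=2\eps$. By
(\ref{Mell}), $M=\ell+O(1)$. Put
$$
B=\{g\in C([0,1]^d):|g|\le e^{-M/4}\text{ on }\Omega_M\}.
$$
If $|U|\le e^{s(z)/4}$ on $Q_z$ for every $z\in\NN^d$ with $s(z)\ge M-d$, then
$W\in B$. By (G1) and a union bound, $\PP\{W\in B\}\ge\frac12$ when $M$ is large.

Suppose that $T(I)\le\eps$ and that $W=g+f_\varphi$ with $g\in B$. Let
$a'=a-e^{-M/4}$, which is positive for large $M$. At every $t\in\Omega_M$ where
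$|f_\varphi(t)|<a'$, we have $W(t)\in I$. Proposition~\ref{prop-cap} then gives
$\|\varphi\|_2^2\ge a'^2V_M^2/(\lambda\eps)$. Applying (G4) with any $r$ such
that $r^2$ is smaller than this bound, we get
$$
\log\PP\{T(I)\le\eps\}\le-\frac{a'^2V_M^2}{2\lambda\eps}
=-\frac{a^2}{2\,(2d-2)!}\;\frac{\ell^{2d-2}+O(\ell^{2d-3})}{\eps}.
$$

\step{2: construction of a shift} From now on, let $M$ be defined by
$v(M)=\eps$. Again $M=\ell+O(1)$. Take the functions $k$ and $E$ of
Lemma~\ref{lem-k}. Fix a smooth function $\psi$ on $\RR$, equal to $0$ on
$(-\infty,-1]$ and to $1$ on $[0,\infty)$, and set
$$
h_1(x)=a\,e^{M/2}\,k(s(x)-M)\prod_{i=1}^d\psi(x_i).
$$
Since $k(u)\ge e^{-|u|/2}$, we have
\begin{equation}
h_1(x)\ge a\,e^{s(x)/2}\qquad\text{for }x\in\Delta_M .
\label{h1}
\end{equation}
On $\RR_+^d$, we have $\mathcal{E}[h_1](x)=a^2e^ME(s(x)-M)$. On
$[-1,\infty)^d\setminus\RR_+^d$, Leibniz's rule bounds $\mathcal{E}[h_1]$ by a
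constant multiple of the same expression. Elsewhere $\mathcal{E}[h_1]=0$. By
Lemma~\ref{lem-k},
$$
\int_{\RR_+^d}E(s(x)-M)\,\mathrm{d}x=\int_0^\infty V_w\,E(w-M)\,\mathrm{d}w
=\frac{V_M}{\lambda}+O(M^{d-2}).
$$
The integral over $[-1,\infty)^d$ is obtained by changing $M$ into $M+d$, so the
two integrals differ by $O(M^{d-2})$. With (\ref{v}), we obtain
\begin{equation}
\|h_1\|^2=\frac{a^2e^MV_M}{\lambda}\bigl(1+O(1/M)\bigr)
=\frac{a^2V_M^2}{\lambda\eps}\bigl(1+O(1/M)\bigr).
\label{norm}
\end{equation}

\step{3: lower bound} Let $D=[0,\lceil M\rceil]^d$ and $h=h_1+(M+1)\chi_D$. By
(\ref{cutoff}), $\|h-h_1\|=O(M^{1+d/2})$, whereas $\|h_1\|\ge c\,e^{M/2}$. Hence
(\ref{norm}) also holds for $\|h\|^2$.

If $|U-h|\le M$ on $D$, then (\ref{h1}) shows that $e^{-s(x)/2}U(x)>a$ on
$\Delta_M$. In that case $T(I)\le v(M)=\eps$, by (\ref{T}). By (G1),
$\PP\{|U|\le M\text{ on }D\}\ge\frac12$ for large $M$. The second inequality of
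(G3) now gives
$$
\PP\{T(I)\le\eps\}\ge\tfrac12\,e^{-\|h\|^2/2},
$$
and the lower bound follows from (\ref{norm}).
\end{proof}

\begin{rem}
For $d=1$, the leading term becomes $-a^2/(2\eps)$. This is the familiar cost for
Brownian motion to reach the level $a$ before time $\eps$.
\end{rem}

\subsection{Examples}

We expand both theorems in terms of $L=\log(1/\eps)$.

\begin{ex}
Case $d=2$. Here $\ell=L+\log L$, and
\begin{align*}
\log\PP\{T((0,\infty))\le\eps\}&=-\frac{\kappa_2}{2}\,L^2-\kappa_2\,L\log L+O(L),\\
\log\PP\{T((-1,1))\le\eps\}&=-\frac{L^2+2L\log L+O(L)}{4\eps}.
\end{align*}
The first formula recovers (\ref{KP}) for small $\eps$, and it determines the
probability up to a bounded power of $\eps$.
\end{ex}

\begin{ex}
Case $d=3$. Here $\ell=L+2\log L$, and
\begin{align*}
\log\PP\{T((0,\infty))\le\eps\}&=-\frac{\kappa_3}{6}\,L^3-\kappa_3\,L^2\log L+O(L^2),\\
\log\PP\{T((-1,1))\le\eps\}&=-\frac{L^4+8L^3\log L+O(L^3)}{48\,\eps}.
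\end{align*}
\end{ex}

\section{Appendix}\label{sec-app}

\begin{lem}\label{lem-BL}
Let $D$ be a cubical set and let $F:C(D)\to[0,1]$ be a Borel function. Put
$F_z=F(U(z+\cdot)|_D)$. For every finite set $\Lambda\subset\ZZ^d$,
$$
\EE\prod_{z\in\Lambda}F_z^{1/p(D)}\le(\EE F_0)^{\#\Lambda/p(D)}.
$$
\end{lem}

\begin{proof}
\step1 Let $\HH_z$ be the closed span in $\HH$ of the functions $K(x,\cdot)$,
$x\in D+z$, and let $P_z$ be the orthogonal projection onto $\HH_z$. For
$h\in\HH$, the function $h-\chi_{D+z}h$ vanishes on $D+z$, so it is orthogonal
to $\HH_z$. Thus $\|P_zh\|\le\|\chi_{D+z}h\|$.

As $z$ runs over $\ZZ^d$, almost every point of $\RR^d$ belongs to exactly $|D|$
of the sets $D+z$, and to exactly $|D^+\setminus D|$ of the sets
$(D^+\setminus D)+z$. Hence, by (\ref{cutoff}),
$$
\sum_{z\in\Lambda}\|P_zh\|^2\le p(D)\,\|h\|^2 .
$$
Now let $h=\sum_{z\in\Lambda}h_z$ with $h_z\in\HH_z$. Then
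$$
\|h\|^2=\sum_{z\in\Lambda}\langle h_z,P_zh\rangle
\le\Bigl(\sum_{z\in\Lambda}\|h_z\|^2\Bigr)^{1/2}p(D)^{1/2}\,\|h\|,
$$
that is, $\|h\|^2\le p(D)\sum_z\|h_z\|^2$. The map $K(x,\cdot)\mapsto U(x)$
extends to an isometry from $\HH$ into $L^2(\PP)$. So, if each $N_z$ is a finite
linear combination of values of $U$ on $D+z$,
\begin{equation}
\operatorname{Var}\Bigl(\sum_{z\in\Lambda}N_z\Bigr)
\le p(D)\sum_{z\in\Lambda}\operatorname{Var}N_z .
\label{var}
\end{equation}

\step2 Let $(x_j)_{j\ge1}$ be a dense sequence of distinct points of $D$. Put
$X_z^n=(U(z+x_1),\dots,U(z+x_n))$ and $F_z^n=\EE[F_z\mid X_z^n]$. By
(\ref{var}), inequality (G5) applies to the vectors $X_z^n$, $z\in\Lambda$, with
$p=p(D)$. With stationarity, it gives
$$
\EE\prod_{z\in\Lambda}(F_z^n)^{1/p(D)}\le(\EE F_0)^{\#\Lambda/p(D)}.
$$
By martingale convergence, $F_z^n\to F_z$ almost surely. Dominated convergence
ends the proof.
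\end{proof}

\begin{lem}\label{lem-k}
Let $\rho(u)=e^{-|u|/2}$, and let $\rho^{*d}$ be its $d$th convolution power. Then
$$
\int_Ye^{-|y|_1/2}\,\mathrm{d}y=\rho^{*d}(0)=\binom{2d-2}{d-1}=\lambda .
$$
The function $k=\rho^{*d}/\lambda$ is of class $C^d$ and satisfies $k\ge\rho$.
Moreover, the function
$$
E(u)=\sum_{j=0}^d\binom dj\,4^{j-d}\,k^{(j)}(u)^2
$$
satisfies $E\le C\rho$ and $\int_\RR E(u)\,\mathrm{d}u=1/\lambda$.
\end{lem}

\begin{proof}
The first equality is the definition of the convolution. By Fourier inversion,
$$
\rho^{*d}(0)=\frac1{2\pi}\int_\RR\frac{\mathrm{d}\xi}{(\xi^2+1/4)^d}
=\frac{4^{d-1}}{\pi}\int_\RR\frac{\mathrm{d}\xi}{(1+\xi^2)^d}
=\binom{2d-2}{d-1}.
$$
The inequality $\rho(u+u')\ge\rho(u)\rho(u')$ gives
$\rho^{*d}(u)\ge\rho(u)\,\rho^{*d}(0)$, that is, $k\ge\rho$.

The Fourier transform of $k$ is $\hat k(\xi)=\lambda^{-1}(\xi^2+1/4)^{-d}$.
Since $d\ge2$, the function $|\xi|^d\hat k(\xi)$ is integrable, so $k$ is of
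class $C^d$. By the residue theorem, $k(u)$ is the product of $\rho(u)$ and a
polynomial in $|u|$, whence $E\le C\rho$. Lastly, Plancherel's formula gives
\[
\int_\RR E(u)\,\mathrm{d}u
=\frac1{2\pi}\int_\RR(\xi^2+1/4)^d\,\hat k(\xi)^2\,\mathrm{d}\xi
=\frac1\lambda .\qedhere
\]
\end{proof}

\end{document}
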